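\documentclass[10pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\R}{\mathbf{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Dif}{\mathrm{D}}
\newcommand{\elbow}{\, \rfloor \, }
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Harm}{\mathcal{H}}
\renewcommand{\Im}{\mathbf{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\interior}{int}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A Scalar Proof of the Deformation Theorem for \\
Minimal Lagrangian Submanifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
    Let $L$ be a compact special Lagrangian submanifold of a
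    Calabi-Yau manifold whose boundary lies on a symplectic,
    codimension two scaffold $W$.  A theorem of Butscher parametrizes
    the nearby minimal Lagrangian submanifolds with boundary on $W$ by
    the harmonic 1-forms of $L$ with Neumann boundary conditions.  A
    simpler proof is given here.  Two explicit Hamiltonian shears make
    $W$ linear in a cotangent neighbourhood of $L$, and the theorem
    then follows from the Neumann problem for a single function.  The
    same argument shows that $W$ can be any symplectic, codimension
    two submanifold containing $\partial L$.
\end{abstract}

\section{Introduction and Statement of Results}

Let $M$ be a Calabi-Yau manifold of complex dimension $n$, with metric
$g$, complex structure $J$, symplectic form $\omega = g(J \cdot,
\cdot)$ and holomorphic volume form $\alpha$.  By the work of Harvey
and Lawson \cite[Section III]{hl}, a connected $n$-dimensional
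submanifold $L$ of $M$ is minimal and Lagrangian exactly when
\begin{equation}
    \omega \big|_{L} = 0 \qquad \mbox{and} \qquad
    \Im \big( \me^{\mi \theta} \alpha \big) \big|_{L} = 0
    \label{eqn:minlag}
\end{equation}
for some constant $\theta$.  These equations involve only first
derivatives, and as in \cite{butscher} they serve as the definition
for submanifolds of class $C^{1,\beta}$.  When $\theta = 0$, the
submanifold is \emph{special Lagrangian}, and it is oriented so that
$\alpha |_{L} = \Vol_{L}$.

McLean \cite{mclean} proved that the special Lagrangian deformations
of a closed $L$ are parametrized by its harmonic 1-forms, and Hitchin
\cite{hitchin} used cohomology classes as coordinates on the resulting
moduli space.  Butscher \cite{butscher} treated the case in which $L$
has a boundary, by requiring the boundary to stay on a submanifold of
the following kind.

\begin{defn}[Butscher] \label{defn:scaffold}
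    Denote by $N$ the inward unit normal of $\partial L$ in $L$.  A
    smooth submanifold $W \subset M$ is a \emph{scaffold} for $L$ if
    \begin{enumerate}
        \item $W$ contains $\partial L$;
        \item $\omega(N, v) = 0$ for every $v \in T_{x}W$ with $x \in
        \partial L$;
        \item the symplectic orthogonal bundle $(TW)^{\omega}$ is
        trivial.
    \end{enumerate}
\end{defn}

Throughout, $L$ is compact, embedded and smooth up to its boundary.
It is also taken to be connected, since components can be deformed
one at a time.  Fix $\beta \in (0,1)$, let $i_{L}$ be the inclusion of
$L$, and write
$$\Harm = \big\{ h \in \Omega^{1}(L) \, : \, \dif h = 0, \ \dif \star
h = 0, \ h(N) = 0 \mbox{ on } \partial L \big\}$$
for the harmonic 1-forms with Neumann boundary conditions.  The
purpose of this paper is to give a simpler proof of the Main Theorem
of \cite{butscher}, in the following precise form.

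\begin{mainthm}[Butscher]
    Suppose $L \subset M$ is special Lagrangian with non-empty
    boundary, and $W$ is a symplectic scaffold for $L$ of codimension
    two.  Then $\Harm$ has finite dimension $b^{1}(L)$, and there is a
    smooth map $h \mapsto f_{h}$ from a neighbourhood $\mathcal{V}$ of
    $0$ in $\Harm$ to $C^{1,\beta}(L,M)$, with $f_{0} = i_{L}$, such
    that the following hold.
    \begin{enumerate}
        \item[(a)] Each $f_{h}$ is a smooth embedding whose image
        $L_{h}$ is minimal Lagrangian with boundary on $W$.  Different
        forms $h$ give different submanifolds $L_{h}$.
        \item[(b)] If $f : L \rightarrow M$ is sufficiently
        $C^{1,\beta}$-close to $i_{L}$ and $f(L)$ is minimal
        Lagrangian with boundary on $W$, then $f(L) = L_{h}$ for some
        $h \in \mathcal{V}$, which depends continuously on $f$.
        \item[(c)] The deformation field $V = \frac{\dif}{\dif t}
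        f_{th} \big|_{t=0}$ satisfies $i_{L}^{\ast} (V \elbow \omega)
        = -h$.
    \end{enumerate}
\end{mainthm}

\noindent \textsc{Remark:} In \cite{butscher}, the submanifolds near
$L$ are the images of $C^{1,\beta}$-small normal fields under an
auxiliary exponential map.  All of these are covered by (b).  The
compactness of $M$ assumed there will not be needed.  \medskip

The original proof, which is also the one outlined in Kovalev's survey
\cite{kovalev}, has three stages.  It builds Darboux coordinates near
$\partial L$ from the Lagrangian and the Symplectic Neighbourhood
Theorems.  It uses them to construct a second metric on $M$ for which
$W$ is totally geodesic.  Finally, it solves both equations
\eqref{eqn:minlag} together, by means of the solvability theory of the
Hodge system on a manifold with boundary \cite{schwarz}, carried over
from Sobolev to H\"older spaces.

The proof below needs no second metric, no Symplectic Neighbourhood
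Theorem and no Hodge theory.  Its main step is to observe that in an
arbitrary cotangent neighbourhood of $L$, the scaffold is the graph of
two functions over $T^{\ast}(\partial L)$, and that each function is
removed by an explicit Hamiltonian flow.  The Lagrangian condition and
the boundary condition then become the \emph{linear} conditions $\dif
\eta = 0$ and $\eta(N) = 0$ on a 1-form $\eta$.  One scalar equation
remains, and its linearization is the classical Neumann problem.

Several ingredients come from earlier work.  The linearization is
McLean's, and the use of $\theta$ as an unknown is Butscher's, who
also used the scalar Neumann problem for Hamiltonian deformations in a
gluing construction in $\R^{2n}$ \cite{gluing}.  Passing to closed
1-forms in a cotangent neighbourhood is a standard device.  It is
mentioned for Lagrangians with boundary by Abouzaid \cite[Section
2]{abouzaid}, and is developed for boundaries on \emph{Lagrangian}
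submanifolds by Solomon and Yuval \cite{sy}; see also Pidaparthy
\cite{pidaparthy}.  The closest precedent for Proposition
\ref{prop:chart} below is Butscher's Darboux lemma \cite[Section
2.3]{butscher}, which gives the same model near $\partial L$ only.
That lemma is not used here.

It is suggested in \cite[Section 1]{butscher} that the theorem should
survive a weakening of condition (2), at the cost of an oblique
boundary value problem for the Hodge system.  For a scalar equation
the oblique problem is classical, and this gives the following.

\begin{maincor}[Oblique Scaffolds]
    Conclusions (a) and (b) of the Main Theorem hold for every
    symplectic, codimension two submanifold $W$ containing $\partial
    L$.
\end{maincor}

Section \ref{sect:setup} straightens the scaffold and describes the
nearby Lagrangian submanifolds.  Section \ref{sect:proof} solves the
scalar equation, which proves the Main Theorem.  Section
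\ref{sect:oblique} is needed only for the Corollary.

\section{Setting Up the Boundary Value Problem}
\label{sect:setup}

\subsection{Introduction}

Write $\Sigma = \partial L$.  A cotangent bundle carries the
symplectic form $\sum \dif x^{i} \wedge \dif y_{i}$, and its base is
identified with the zero section.  The Hamiltonian vector field of a
function $H$ is defined by $X_{H} \elbow \omega = \dif H$, so that
$\dot{x}^{i} = \partial H / \partial y_{i}$ and $\dot{y}_{i} = -
\partial H / \partial x^{i}$.  On $L$, put $\dv \eta = \star \, \dif
\star \eta$ and $\Delta u = \dv \dif u$.

Besides the Inverse Function Theorem for Banach spaces \cite[Section
2.5]{amr}, the proof rests on two classical results.

\begin{thm}[Lagrangian Neighbourhood Theorem] \label{thm:weinstein}
    Let $Q \subset M$ be an embedded Lagrangian submanifold without
    boundary, not necessarily compact.  There is a symplectomorphism
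    from a neighbourhood of $Q$ in $T^{\ast}Q$ onto a neighbourhood of
    $Q$ in $M$ which is the identity on $Q$.
\end{thm}

\begin{thm}[Neumann Problem] \label{thm:neumann}
    For all $\sigma \in C^{0,\beta}(L)$ and $\rho \in
    C^{1,\beta}(\Sigma)$, the equations
    $$\Delta u + c = \sigma \ \mbox{ on } L \, , \qquad
    \dif u (N) = \rho \ \mbox{ on } \Sigma$$
    have a solution $(u,c) \in C^{2,\beta}(L) \times \R$.  It is
    unique up to adding a constant to $u$, and it is smooth when
    $\sigma$ and $\rho$ are.
\end{thm}

\noindent The first is due to Weinstein \cite[Section 6]{weinstein}.
In the second, $c$ is the constant which makes the data compatible
with the Divergence Theorem; see \cite[Chapter 5, Section 7]{taylor}
for solvability and \cite[Section 6.7]{gt} for the H\"older theory.
The word ``smooth'' in (a) also uses elliptic regularity, which is
quoted where it is needed.

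\subsection{Straightening the Scaffold}

Theorem \ref{thm:weinstein} applies to submanifolds without boundary,
so $L$ is first enlarged.

\begin{lemma} \label{lemma:extend}
    There is a Lagrangian submanifold $\hat{L} \supset L$ without
    boundary, in which $\Sigma$ has a collar $\Sigma \times
    (-\varepsilon, \varepsilon)$.  If $s$ is the second coordinate of
    the collar, then $L$ occupies the part $s \geq 0$, and
    $\partial_{s} = N$ along $\Sigma$.
\end{lemma}

\begin{proof}
The covector $N \elbow \omega$ annihilates $TL$.  Hence there is a
compactly supported function $q$ on $M$ with $q = 0$ on $L$ and $\dif
q = N \elbow \omega$ along $\Sigma$: such functions exist in
coordinates which flatten $L$, and they can be patched by a partition
of unity.  Since $q$ vanishes on the Lagrangian $L$, the field $X_{q}$
is tangent to $L$, and it equals $N$ on $\Sigma$.  Its flow
$\varphi_{t}$ therefore carries $L$ into $\interior L$ for $t > 0$.
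Take $\hat{L} = \varphi_{-1}(\interior L)$, with the collar $(x,s)
\mapsto \varphi_{s}(x)$.
\end{proof}

A symplectomorphism as in Theorem \ref{thm:weinstein}, with $Q =
\hat{L}$, will be called a \emph{chart}.  Over the collar, a point of
$T^{\ast} \hat{L}$ is a triple $(z,s,p)$, where $z \in T^{\ast}
\Sigma$ and $p$ is the value of the covector on $\partial_{s}$.  The
symplectic form is that of $T^{\ast}\Sigma$ plus $\dif s \wedge \dif
p$, and the zero section is given by $z \in \Sigma$, $p = 0$.

\begin{prop} \label{prop:chart}
    There is a chart $\Psi$ such that $\Psi^{-1}(W)$ coincides near
    $\Sigma$ with
    $$\{ s = p = 0 \} = \big\{ \xi \in T^{\ast}_{x} L \, : \, x \in
    \Sigma, \ \xi(N) = 0 \big\} \, .$$
\end{prop}

\begin{proof}
\textsc{Step 1:} \emph{In every chart, $W$ is a graph over
$T^{\ast}\Sigma$.}  The submanifold $\Sigma$ is isotropic and has half
the dimension of $W$, so it is Lagrangian in $W$.  Suppose $x \in
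\Sigma$, and $v \in T_{x}W$ is a combination of $\partial_{s}$ and
$\partial_{p}$.  Then $v$ is $\omega$-orthogonal to $T_{x}\Sigma$, so
it lies in $T_{x}\Sigma$, and thus $v = 0$.  The projection $z : W
\rightarrow T^{\ast}\Sigma$ is therefore a local diffeomorphism along
$\Sigma$.  It is the identity on the compact set $\Sigma$, so near
$\Sigma$
$$W = \{ s = a(z), \ p = b(z) \}$$
for smooth functions $a$ and $b$ vanishing on $\Sigma$.  Moreover
$\dif b = 0$ at points $x \in \Sigma$, because there $\dif p = N
\elbow \omega$, which vanishes on $T_{x}W$ by condition (2) of
Definition \ref{defn:scaffold}.

The chart will be changed twice, in the following way.  If $H$ is
defined near the zero section and $\dif H = 0$ along it, then the
time-one flow $\phi$ of $H$ is defined near the zero section and fixes
it pointwise.  Composing a chart with $\phi$ gives a new chart, in
which $W$ is replaced by $\phi^{-1}(W)$.  Let $\chi(s)$ be compactly
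supported in $(-\varepsilon, \varepsilon)$ and equal to $1$ near $0$.
The Hamiltonians below are extended by zero off the collar.  Their
flows fix $\Sigma$, so $\chi = 1$ along the trajectories that start
close to $\Sigma$.

\smallskip \noindent \textsc{Step 2:} \emph{Removing $a$.}  Take $H =
\chi(s) \, p \, a(z)$.  Both $p$ and $a$ vanish on the zero section,
so $\dif H = 0$ there.  Near $\Sigma$, the flow is
$$\dot{z} = p \, X_{a}(z) \, , \qquad \dot{s} = a(z) \, , \qquad
\dot{p} = 0 \, .$$
It conserves $a(z)$, and hence $(s - a) \circ \phi = s$.  In the new
chart, $W$ thus lies in $\{ s = 0 \}$ near $\Sigma$.  By Step 1, it
now has the form $\{ s = 0, \ p = b(z) \}$ for a new function $b$,
with $b = 0$ and $\dif b = 0$ along $\Sigma$.

\smallskip \noindent \textsc{Step 3:} \emph{Removing $b$.}  Take $H =
- \chi(s) \, s \, b(z)$.  By the last sentence, $\dif H = 0$ on the
zero section.  On $\{ s = 0 \}$, the flow is $\dot{z} = 0$, $\dot{s} =
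0$, $\dot{p} = b(z)$.  Therefore $\phi(z,0,0) = (z,0,b(z))$, and
$\phi^{-1}(W) = \{ s = p = 0 \}$ near $\Sigma$.
\end{proof}

\subsection{Describing Nearby Submanifolds as Graphs}

Fix this chart $\Psi$.  A small $C^{1,\beta}$ 1-form $\eta$ on $L$
gives an embedding $\Psi \circ \eta : L \rightarrow M$, whose image
will be called the \emph{graph} of $\eta$.  Since $(\Psi \circ
\eta)^{\ast} \omega = - \dif \eta$, Proposition \ref{prop:chart} shows
that the graph is Lagrangian with boundary on $W$ if and only if
$\eta$ lies in the Banach space
$$\mathcal{X} = \big\{ \eta \in C^{1,\beta}(T^{\ast}L) \, : \,
\dif \eta = 0, \ \eta(N) = 0 \mbox{ on } \Sigma \big\} \, .$$
The next lemma checks that no nearby submanifold has been missed.

\begin{lemma} \label{lemma:graph}
    If $f : L \rightarrow M$ is sufficiently $C^{1,\beta}$-close to
    $i_{L}$ and $f(\Sigma) \subset W$, then $f(L)$ is the graph of a
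    1-form $\eta$ on $L$.  This form depends continuously on $f$ in
    the uniform norm, and tends to $0$ in $C^{1,\beta}$ as $f$ tends
    to $i_{L}$.
\end{lemma}

\begin{proof}
Let $k : L \rightarrow \hat{L}$ be the projection of $\Psi^{-1} \circ
f$ to the base.  It is $C^{1}$-close to the inclusion, so it is an
embedding, and $k(\Sigma) \subset \Sigma$ by Proposition
\ref{prop:chart}.  On $\Sigma \times [0, \varepsilon/2]$, the function
$s \circ k$ vanishes at $s = 0$ and has positive $s$-derivative.  The
rest of $L$ is mapped into $\interior L$ by uniform closeness.  So $k$
maps $\interior L$ into itself.  The image $k(\interior L) = k(L) \cap
\interior L$ is both open and closed in $\interior L$, and it follows
that $k$ is a diffeomorphism of $L$.

Put $\eta = \Psi^{-1} \circ f \circ k^{-1}$, which is uniformly
continuous in its dependence on $f$.  In local trivializations, the
fibre component of $\Psi^{-1} \circ f$ tends to $0$ in $C^{1,\beta}$
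as $f \rightarrow i_{L}$, while $k^{-1}$ stays bounded in
$C^{1,\beta}$.  Hence $\eta \rightarrow 0$ in $C^{1,\beta}$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sect:proof}

\subsection{Defining the Scalar Operator}

Only the second equation in \eqref{eqn:minlag} is left to solve.  For
$\eta \in \mathcal{X}$, let $[\eta]$ be the class determined by its
periods in the finite dimensional space $H^{1}(L;\R)$.  Near the
origin, define
\begin{gather*}
    \Phi : \mathcal{X} \times \R \longrightarrow H^{1}(L;\R) \times
    C^{0,\beta}(L) \, , \\
    \Phi(\eta, \theta) = \Big( [\eta], \ \star \, (\Psi \circ
    \eta)^{\ast} \, \Im \big( \me^{\mi \theta} \alpha \big) \Big) \, ,
\end{gather*}
where $\star$ refers to the fixed metric of $L$.  The graph of $\eta$
satisfies \eqref{eqn:minlag} with angle $\theta$ exactly when the
second component vanishes.  In particular $\Phi(0,0) = (0,0)$.

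The map $\Phi$ is smooth.  Indeed, its first component is bounded and
linear.  In coordinates, $\star (\Psi \circ \eta)^{\ast} \alpha$ is a
polynomial in the first derivatives of $\eta$ whose coefficients are
smooth functions of $(x, \eta(x))$.  These coefficients depend
smoothly on $\eta$ as elements of $C^{1} \subset C^{0,\beta}$, and
$C^{0,\beta}$ is a Banach algebra.

\subsection{Inverting the Linearized Operator}

\begin{prop} \label{prop:lin}
    The linearization of $\Phi$ at the origin is
    $$\Dif \Phi(0,0)(\eta, c) = \big( [\eta], \ \dv \eta + c \big)
    \, .$$
\end{prop}

\begin{proof}
The $\theta$-derivative of the second component is $\star \,
i_{L}^{\ast} \Im(\mi \alpha) = 1$.  The $\eta$-derivative is a linear
differential operator, so it may be computed on smooth forms, and this
is McLean's calculation.  The field $V = \frac{\dif}{\dif t} \Psi
\circ (t\eta) \big|_{t=0}$ satisfies $i_{L}^{\ast} (V \elbow \omega) =
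-\eta$.  Hence $V = T + J \eta^{\sharp}$ with $T$ tangent to $L$.
Since $\alpha$ has type $(n,0)$ and restricts to $\Vol_{L}$,
$$i_{L}^{\ast} (V \elbow \alpha) = T \elbow \Vol_{L} + \mi \,
\eta^{\sharp} \elbow \Vol_{L} \, .$$
The imaginary part is $\star \eta$.  Because $\alpha$ is closed,
Cartan's formula gives
\begin{equation*}
    \frac{\dif}{\dif t} \big( \Psi \circ (t \eta) \big)^{\ast} \, \Im
    \, \alpha \, \Big|_{t=0} = \dif \star \eta = (\dv \eta) \,
    \Vol_{L} \, . \qedhere
\end{equation*}
\end{proof}

\begin{prop} \label{prop:iso}
    The operator $\Dif \Phi(0,0)$ is an isomorphism, and so is the map
    $h \mapsto [h]$ from $\Harm$ to $H^{1}(L;\R)$.
\end{prop}

\begin{proof}
Let $\kappa \in H^{1}(L;\R)$ and $\sigma \in C^{0,\beta}(L)$ be given,
and choose a smooth closed form $\eta_{0}$ in the class $\kappa$.  By
integration along paths, the closed $C^{1,\beta}$ forms in this class
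are exactly the forms $\eta = \eta_{0} + \dif u$ with $u \in
C^{2,\beta}(L)$.  The conditions $\eta \in \mathcal{X}$ and $\Dif
\Phi(0,0)(\eta,c) = (\kappa, \sigma)$ then read
$$\Delta u + c = \sigma - \dv \eta_{0} \, , \qquad
\dif u(N) = - \eta_{0}(N) \, .$$
By Theorem \ref{thm:neumann}, they hold for exactly one pair $(\dif u,
c)$.  This proves the first claim.

If $\sigma = 0$, the solution $\eta$ is smooth.  Integrating $\dv \eta
+ c = 0$ over $L$ and using $\eta(N) = 0$ gives $c = 0$.  So each
class $\kappa$ contains exactly one element of $\Harm$.
\end{proof}

By the Inverse Function Theorem, $\Phi$ restricts to a diffeomorphism
from a small open neighbourhood $\mathcal{U}$ of the origin onto an
open set.  Let $\mathcal{V}$ consist of those $h \in \Harm$ for which
$([h], 0) \in \Phi(\mathcal{U})$, and put
$$(\eta_{h}, \theta_{h}) = \Phi^{-1} \big( [h], 0 \big) \, , \qquad
f_{h} = \Psi \circ \eta_{h} \, .$$
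Then $f_{h}$ depends smoothly on $h$, and $f_{0} = i_{L}$.

\smallskip \noindent \textsc{Proof of} (a).  By construction, $L_{h}$
satisfies \eqref{eqn:minlag} and has boundary on $W$.  It determines
$\eta_{h}$, and hence $[h] = [\eta_{h}]$ and $h$.  For smoothness,
write $\eta_{h} = h + \dif u$.  Then $u \in C^{2,\beta}(L)$ solves an
equation $G(x, \dif u, \nabla^{2} u) = 0$ with $G$ smooth.  This
equation is elliptic at $u$ when $\mathcal{U}$ is small, since its
principal coefficients are close to those of $\Delta$.  Also $\dif
u(N) = 0$.  A $C^{2,\beta}$ solution of a smooth elliptic equation of
second order, whose derivative along a smooth field transverse to the
boundary has smooth boundary values, is smooth up to the boundary
\cite[Section 11]{adn}.

\smallskip \noindent \textsc{Proof of} (b).  By Lemma
\ref{lemma:graph}, $f(L)$ is the graph of a small $\eta \in
\mathcal{X}$.  The function $\star (\Psi \circ \eta)^{\ast} \alpha$ is
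uniformly close to $1$.  So the angle $\theta$ of $f(L)$, which is
defined modulo $\pi$, can be taken close to $0$.  Thus $(\eta, \theta)
\in \mathcal{U}$ and $\Phi(\eta, \theta) = ([\eta], 0)$.  It follows
that $\eta = \eta_{h}$, where $h$ is the element of $\Harm$ with the
same periods as $\eta$.  These periods depend continuously on $f$ by
the same lemma.

\smallskip \noindent \textsc{Proof of} (c).  Since $\Dif
\Phi(0,0)(h,0) = ([h],0)$, one has $\frac{\dif}{\dif t} \eta_{th}
\big|_{t=0} = h$.  Therefore $i_{L}^{\ast} (V \elbow \omega) = -h$, and
the Main Theorem is proved. \hfill \qedsymbol

\section{Oblique Scaffolds}
\label{sect:oblique}

Condition (3) of Definition \ref{defn:scaffold} has not been used, and
condition (2) served only to name the direction in the boundary
condition.  Now let $W$ be any symplectic, codimension two submanifold
containing $\Sigma$.

\begin{proof}[Proof of the Corollary]
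Along $\Sigma$, write $N = \nu - \tau$ with $\nu \in (TW)^{\omega}$
and $\tau \in TW$.  Both $N$ and $\nu$ are $\omega$-orthogonal to
$T\Sigma$, and so $\tau$ is too.  As $\Sigma$ is Lagrangian in $W$,
this forces $\tau \in T\Sigma$.  Thus $\nu = N + \tau$ is tangent to
$L$, points inward, and is $\omega$-orthogonal to $W$.  These are the
only properties of $N$ used in Lemma \ref{lemma:extend}, Proposition
\ref{prop:chart} and Lemma \ref{lemma:graph}.  Hence these results
hold with $\nu$ in place of $N$, and $\mathcal{X}$ is redefined by the
condition $\eta(\nu) = 0$.  The space $\Harm \cong H^{1}(L;\R)$ is
left unchanged.

It remains to prove the existence and uniqueness in Theorem
\ref{thm:neumann} with $\nu$ in place of $N$.  For $t \in [0,1]$ and
$u \in C^{2,\beta}(L)$ of mean zero, put
$$P_{t}(u,c) = \big( \Delta u + c, \ \dif u(N + t \tau) \big) \in
C^{0,\beta}(L) \times C^{1,\beta}(\Sigma) \, .$$
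Suppose $P_{t}(u,c) = 0$.  After a change of sign, $\Delta u = -c \geq
0$.  If $u$ were not constant, the strong maximum principle and Hopf's
lemma \cite[Section 3.2]{gt} would give a maximum point on $\Sigma$
with $\dif u(N) < 0$.  Since $\dif u(\tau) = 0$ at such a point, this
contradicts the boundary condition.  Hence $u = 0$ and $c = 0$.

The Schauder estimate for oblique derivative problems \cite[Section
6.7]{gt} gives, uniformly in $t$,
$$|u|_{C^{2,\beta}} \leq C \big( \Vert P_{t}(u,c) \Vert + |u|_{C^{0}}
+ |c| \big) \, .$$
It follows that $|u|_{C^{2,\beta}} + |c| \leq C' \Vert P_{t}(u,c)
\Vert$ for all $t$.  Otherwise there would be a sequence $(u_{j},
c_{j})$ of norm one with $P_{t_{j}}(u_{j}, c_{j}) \rightarrow 0$.  A
subsequence would converge in $C^{2} \times \R$ to an element of the
kernel of some $P_{t}$, hence to zero, contradicting the displayed
estimate.  As $P_{0}$ is bijective by Theorem \ref{thm:neumann}, the
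method of continuity \cite[Theorem 5.2]{gt} shows that $P_{1}$ is
bijective.

So $\Dif \Phi(0,0)$ is again an isomorphism.  The proofs of (a) and
(b) now apply as written, except that the boundary condition in the
regularity argument becomes $\dif u(\nu) = -h(\nu)$.
\end{proof}

\end{document}
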